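# Exact asymptotics of entropy numbers for summation operators on trees and critical Volterra operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lifshits proved that two critical operators, a summation operator on the binary tree and a Volterra operator, have entropy numbers of order $n^{-1/2}$. We show that $\sqrt n\,e_n$ converges for both operators and for their adjoints, and we compute the four limits. They are special cases of an asymptotic formula valid for all exponents $1<p<\infty$ and all regularly varying weights. For summation operators into $\ell_\infty$ the formula holds on arbitrary trees. We also close the gap left by Lifshits and Linde for two-weight operators $\ell_1\to\ell_q$ with $q>2$.

## 1. Introduction

All spaces are real, $1<p<\infty$, $1/p+1/q=1$, and $\log=\log_2$. We write $x_n\sim y_n$ if $x_n/y_n\to1$. The entropy number $e_n(U)$ is the infimum of those $\varepsilon$ for which the image of the unit ball under $U$ can be covered by $2^{n-1}$ balls of radius $\varepsilon$ in the target space.

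Let $T$ be a countable tree with root $o$. Write $v\preceq t$ if $v$ lies on the path $[o,t]$, put $O(v)=\{t:t\succeq v\}$, and let $|t|$ be the level of $t$. A weight $\alpha\ge0$ defines $V:\ell_p(T)\to\ell_\infty(T)$ and $V^*:\ell_1(T)\to\ell_q(T)$ by
$$Vf(t)=\sum_{v\preceq t}\alpha(v)f(v),\qquad V^*\mu(v)=\alpha(v)\mu(O(v)).$$
A kernel $\kappa\in L_q[0,1]$ defines $W:L_p[0,1]\to C[0,1]$, and its adjoint from measures to $L_q[0,1]$, by
$$Wf(t)=\int_0^1K_tf,\qquad W^*\mu=\int K_t\,d\mu(t),\qquad K_t(s)=\kappa(t-s)1_{s<t}.$$

### Known results

Lifshits [1, Theorems 2 and 6] treated $p=2$ in two critical cases:

* the binary tree with $\alpha(t)=(1+|t|)^{-1}$;
* the kernel $x^{-1/2}|\ln x|^{-1}$ on $[0,r]$, where $r<e^{-2}$.

He proved $e_n\le Cn^{-1/2}$ for both operators and their adjoints. This order is optimal. The orders in the noncritical cases are also given in [1]; for the kernels they are due to Lacey and Linde (see [4]).

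Lifshits and Linde [2, 3] treated arbitrary trees and two weights. They obtained optimal orders for $1<q\le2$, including the critical case. For $q>2$ their upper and lower bounds differ by a power of $n$, and they left this gap open [2, §5].

Further order estimates are due to Carl, Hinrichs and Rudolph [5] for weakly singular kernels, and to Vasil'eva [6, 7] for trees and weights satisfying growth conditions. Precise entropy asymptotics have been studied for ellipsoids [8]. To my knowledge, no exact constant was known for the operators of [1], nor was it known that $\lim\sqrt n\,e_n$ exists.

### New results

For a continuous nonincreasing function $\rho:[0,\infty)\to(0,\infty)$ put
$$E_n=\max_{1\le m\le n}\Big(\frac mn\Big)^{1/p}\rho(m+\log n),$$
where $m$ is real. If $\rho(x)\sim cx^{-\gamma}$ with $\gamma>0$, elementary maximization gives
$$E_n\sim\begin{cases}c\,n^{-\gamma},&\gamma\le1/p,\\[2pt] c\,(p\gamma-1)^{\gamma-1/p}(p\gamma)^{-\gamma}\,n^{-1/p}(\log n)^{1/p-\gamma},&\gamma>1/p.\end{cases}\tag{1}$$

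**Theorem 1.** Let $a:[0,\infty)\to(0,\infty)$ be nonincreasing and regularly varying of index less than $-1/q$, and let $\rho(x)=(\int_x^\infty a^q)^{1/q}$. Let $U$ be one of the following:

* the operator $V$ on the binary tree, with $\alpha(t)=a(|t|)$;
* the operator $W$ with $\kappa(x)=(x\ln2)^{-1/q}a(\log(1/x))$, where $\kappa$ is assumed nonincreasing.

Then
$$e_n(U)\sim\tfrac12E_n,\qquad e_n(U^*)\sim E_n.$$

For the two critical operators of [1], after the isometric rescaling of $[0,r]$ to $[0,1]$, we have $\rho(x)^2=1/(1+x)$ and $\rho(x)^2=1/(x\ln2+|\ln r|)$. So the main theorems of [1] sharpen to
$$\boxed{\;e_n(V)\sim\frac1{2\sqrt n},\quad e_n(V^*)\sim\frac1{\sqrt n},\quad e_n(W)\sim\frac1{2\sqrt{n\ln2}},\quad e_n(W^*)\sim\frac1{\sqrt{n\ln2}}.\;}$$
Formula (1) also gives the constants in the noncritical cases.

For an arbitrary tree put
$$R(v)=\sup_{t\succeq v}\|\alpha1_{[v,t]}\|_q,\qquad r_i=\sup_A\min_{v\in A}R(v),$$
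where $A$ runs over antichains of cardinality $i$, and $\sup\emptyset=0$. Thus $r_1=\|V\|$.

**Theorem 2.** Let $T$ be any countable tree with $r_1<\infty$, and let $\rho$ be regularly varying of negative index.

(a) If $r_i\le(1+o(1))\rho(\log i)$, then $e_n(V)\le(\frac12+o(1))E_n$ and $e_n(V^*)\le(1+o(1))E_n$.

(b) If $r_i\sim\rho(\log i)$, then $e_n(V)\sim\frac12E_n$.

By Theorem 1, both constants in (a) are optimal. We do not claim that $e_n(V^*)\sim E_n$ on every tree.

The last result uses the setting of [2, 3]. Let $T$ be locally finite and let $\alpha,\sigma>0$, with $\sigma$ nonincreasing. Define $V_{\alpha,\sigma}:\ell_1(T)\to\ell_q(T)$ by
$$V_{\alpha,\sigma}\mu(v)=\alpha(v)\sum_{t\succeq v}\sigma(t)\mu(t).$$
The associated metric is $d(s,t)=\max_{s\prec v\preceq t}\sigma(v)\|\alpha1_{(s,v]}\|_q$ for $s\prec t$, and $d(s,t)=d(s\wedge t,s)+d(s\wedge t,t)$ in general. Let $N(\varepsilon)$ be the covering number of $(T,d)$.

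**Theorem 3.** Let $1<q<\infty$. Suppose that $\rho(x)\to0$ and $\rho(x)\le D\rho(x+1)$. If $\|V_{\alpha,\sigma}\|\le\rho(0)$ and $N(\rho(j))\le2^j$ for all integers $j\ge0$, then
$$e_n(V_{\alpha,\sigma})\le C(q,D)\,E_n.$$

In particular, for every $q\in(1,\infty)$, $s>0$ and $b\ge0$:

| Hypothesis as $\varepsilon\to0$ | Bound on $e_n(V_{\alpha,\sigma})$ |
|---|---|
| $N(\varepsilon)\le C\varepsilon^{-s}(\log\frac1\varepsilon)^b$ | $Cn^{-1/s-1/p}(\log n)^{b/s}$ |
| $\log N(\varepsilon)\le C\varepsilon^{-s}$, $s<p$ | $Cn^{-1/p}(\log n)^{1/p-1/s}$ |
| $\log N(\varepsilon)\le C\varepsilon^{-s}$, $s\ge p$ | $Cn^{-1/s}$ |

For $q\le2$ these are the results of [2, 3]. For $q>2$ they match the lower bounds in [2, §5] and settle the question left there.

### Method

We use Lifshits's stopping rule, a relative of the adaptive partitions of Birman and Solomyak [9]. We show that the location of the stopping tree costs $n+o(n)$ bits, while everything else costs $o(n)$ bits. The factor $\frac12$ comes from recording the values of a function on a finer stopping tree without recording where that tree is. The idea of storing values without their domain is familiar from retrieval data structures [10].

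Apart from basic facts on regular variation and the Hardy–Littlewood maximal theorem, we use two published results.

**(A)** [12, Theorem 2.7.5] For every probability measure $P$ on $\mathbb R$, the nondecreasing functions $\mathbb R\to[0,1]$ have an $\varepsilon$-net in $L_q(P)$ of cardinality at most $2^{C_q/\varepsilon}$.

**(B)** [2, Proposition 3.3] There is a set of at most $N(\varepsilon)$ vertices containing, for every $t\in T$, some $s\preceq t$ with $d(s,t)<2\varepsilon$.

## 2. Three lemmas

In Sections 2–5, $\rho$ is regularly varying of index $-\gamma<0$, $n$ is large, and $L=\log n$. We fix $0<\delta<1/2$. Constants $c,C$ may depend on the fixed data, including $\delta$, but not on $n$. A *subtree* is a nonempty set of vertices closed under taking ancestors.

**Lemma 4.**

(a) $E_n\ge\rho(2n)$, and for fixed $A$ we have $\rho(x)\le CE_n(n/x)^{1/p}$ when $L/2\le x\le An$. In particular $nE_n\ge n^{1/q-o(1)}$.

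(b) $E_n\le(1+o(1))(n'/n)^{1/p}E_{n'}$ for $n\le n'\le2n$.

(c) There are integers $k=k_n$ with $1\le k\le Cn/L$ and $k^{-1/p}\rho(n/k+L)\sim E_n$.

*Proof.* (a) The first claim follows by taking $m=n$. For $L/2\le x\le n$, use $\rho(x)\le C\rho(3x)\le C\rho(x+L)$ and take $m=x$. For $x\ge n$, use $\rho(x)\le C\rho(2n)$.

(b) Use the same $m$ for $n$ and $n'$, together with $\rho(x+1)\sim\rho(x)$.

(c) A maximizer $m$ satisfies $m^{1/p}\rho(L)\ge L^{1/p}\rho(2L)$, so $m\ge cL$. Choose the best integer $k\le2n/(cL)$. Its value is at most $E_n$, and it suffices to check the reverse inequality along subsequences on which $m/n\to\theta$.

If $\theta=0$, compare with $k=\lceil n/m\rceil$. If $\theta>0$, then $E_n\sim\theta^{1/p-\gamma}\rho(n)$. In that case compare with $k=1$ when $\gamma\le1/p$, and with $k=\lceil1/\theta\rceil$ when $\gamma>1/p$. ∎

By (b), to prove $e_n\le(\lambda+o(1))E_n$ it suffices to find, for each $\delta$, a cover by $2^{n+o(n)}$ balls of radius $(\lambda+20\delta)E_n$.

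Given a nonincreasing sequence $r_i\to0$ and $u>0$, let $\mathcal Q(u)$ be the finite family of sets $Q\subset\mathbb N$ such that
$$\sum_{i\in Q}r_i^{-p}\le u^{-p}.$$

**Lemma 5.** Suppose $r_1<\infty$ and $r_i\le(1+o(1))\rho(\log i)$.

(a) For fixed $c>0$, every $Q\in\mathcal Q(cE_n)$ satisfies $|Q|\le Cn/L$ and $\sum_{i\in Q}\log(2i)\le Cn$. In particular $\log|\mathcal Q(cE_n)|\le Cn^2$.

(b) $\log|\mathcal Q((1+\delta)E_n)|\le n+o(n)$.

*Proof.* (a) If $i\in Q$, then $C\rho(\log i)\ge r_i\ge c\rho(2n)$. Since the index of $\rho$ is negative, $\log i\le Cn$. If also $i\ge\sqrt n$, Lemma 4(a) gives $\log i\le CnE_n^pr_i^{-p}$. Summing, we get $\sum_{i\in Q,\,i\ge\sqrt n}\log i\le Cn$. The claims follow.

(b) Let $i\in Q$ with $i\ge2n$. Then $(1+\delta)E_n\le r_i<(1+\delta)\rho(\log i)$. Since $E_n\ge\rho(n+L)$, the number $m=\log(i/n)$ lies in $[1,n]$. The definition of $E_n$ gives $m\le n(1+\delta)^pE_n^pr_i^{-p}$. Hence
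$$\sum_{i\in Q,\ i\ge2n}\log(i/n)\le n.$$
Fix $s>1$. Put $w_i=1$ for $i<2n$ and $w_i=(n/i)^s$ otherwise, so that $\sum w_i\le C_sn$. By (a), every $Q$ satisfies $\prod_{i\in Q}(w_i/L)\ge2^{-sn}L^{-Cn/L}$. So the number of sets $Q$ is at most
$$2^{sn}L^{Cn/L}\prod_i(1+w_i/L)=2^{sn+o(n)}.$$
Now let $s\downarrow1$. ∎

For a function $F$ on a finite subtree $S$, put
$$\operatorname{Var}_SF=|F(o)|+\sum_{v\in S\setminus\{o\}}|F(v)-F(v^-)|,$$
where $v^-$ is the parent of $v$. For $\theta$ uniform on $[0,1)$ we have
$$\mathbb E\,\big|\lfloor x+\theta\rfloor-\lfloor y+\theta\rfloor\big|=|x-y|.\tag{2}$$

**Lemma 6.** Let $1\le J\le N$ and $\eta>0$. Let $\mathcal S$ be a finite family of subtrees of a countable tree $Z$, each with at most $N$ vertices. There is a family $\mathcal G$ of functions on $Z$ with
$$\log|\mathcal G|\le CJ\log(2N/J)+\log\log(2|\mathcal S|)$$
and the following property. Whenever $S\in\mathcal S$ and $\operatorname{Var}_SF\le J\eta$, some $G\in\mathcal G$ satisfies $|F-G|\le\eta$ on $S$.

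*Proof.* We may take $\eta=1$. By (2), for some $\theta$ the integer-valued function $H=\lfloor F+\theta\rfloor$ has $\operatorname{Var}_SH\le J$. Since $|F-H|\le1$, it suffices to match every such $H$ exactly.

Put $\tau=J/(2N)$. Let $\xi_v$, $v\in Z$, be independent, with
$$\mathbb P(\xi_v=z)=\frac{1-\tau}{1+\tau}\,\tau^{|z|}\qquad(z\in\mathbb Z),$$
and put $G(t)=\sum_{v\preceq t}\xi_v$. Since $\frac{1-\tau}{1+\tau}\ge e^{-3\tau}$,
$$\mathbb P(G=H\text{ on }S)\ge P_0:=e^{-3J/2}\tau^J.$$
For fixed $S$ these events are disjoint, so there are at most $1/P_0$ functions $H$.

Take $M$ independent copies of $G$. The probability that some pair $(S,H)$ is unmatched is at most $|\mathcal S|P_0^{-1}e^{-MP_0}$. This is less than 1 as soon as $M>P_0^{-1}\ln(|\mathcal S|/P_0)$. ∎

The same disjointness argument gives
$$\log\#\{z\in\mathbb Z^N:\|z\|_1\le J\}\le CJ\log(2N/J).\tag{3}$$

## 3. Proof of Theorem 2

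### 3.1. Stopping trees

Lemmas 7 and 8 assume only that $r_1<\infty$ and $r_i\to0$. A *branch* is a finite or infinite path starting at the root.

**Lemma 7.** To each finite $Q\subset\mathbb N$ one can assign a subtree $T_Q$, with $T_{Q\cup Q'}=T_Q\cup T_{Q'}$, so that the following hold.

(a) $T_Q$ is a union of at most $|Q|+1$ branches, and $\|\alpha1_{T_Q}\|_q^q\le\sum_{i\le|Q|+1}r_i^q$.

(b) For every $u>0$ and every positive measure $\nu$ on $T$ of mass at most 1, there is $Q\in\mathcal Q(u)$ with
$$R(v)\,\nu(O(v))^{1/p}\le u\qquad\text{for all }v\notin T_Q.\tag{4}$$

*Proof.* We use the standard longest-path decomposition. For each $r>0$, an antichain contains only finitely many vertices with $R>r$. So at each vertex with children we can select a child maximizing $R$. The selected edges partition $T$ into paths.

Along an infinite path, $R$ is nonincreasing and tends to zero. Indeed, the sum of $\alpha^q$ along the path converges. A positive limit would therefore produce infinitely many side children with $R$ bounded below, and these form an antichain.

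Suppose $i$ of the paths start at vertices with $R>r>0$. On each of them take the last vertex with $R>r$. All children of these vertices have $R\le r$, so the vertices form an antichain, and $r_i>r$. Consequently the paths on which $R\not\equiv0$ can be listed as $P_1,P_2,\dots$ so that $R\le r_i$ on $P_i$. In particular $\|\alpha1_{P_i}\|_q\le r_i$.

Let $T_Q$ be the smallest subtree containing the paths $P_i$, $i\in Q$. It is a union of at most $|Q|+1$ branches, so its antichains have at most $|Q|+1$ elements. Applying the decomposition to $T_Q$ itself gives (a).

For (b), the vertices violating (4) have $R>u$, so there are finitely many of them. The maximal ones form an antichain and lie on distinct paths $P_i$. Let $Q$ be the set of these indices. The corresponding sets $O(v)$ are disjoint, and each has measure greater than $u^pr_i^{-p}$. So $Q\in\mathcal Q(u)$, and $T_Q$ contains every violating vertex. ∎

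**Lemma 8.** Let $u,\eta>0$, and suppose $\|\alpha1_{T_Q}\|_q\le B$ for all $Q\in\mathcal Q(u)$. Then the image of the unit ball under $V^*$ can be covered by at most $|\mathcal Q(u)|\,2^{C_qB/\eta}$ balls of radius $u+\eta$.

*Proof.* Let $\|\mu\|_1\le1$, and apply Lemma 7(b) to $\nu=|\mu|$. The complement of $T_Q$ is a disjoint union of sets $O(v)$. On each of them $V^*\mu$ has norm at most $R(v)\nu(O(v))$, by the triangle inequality. By (4),
$$\|1_{T\setminus T_Q}V^*\mu\|_q^q\le\sum_vR(v)^q\nu(O(v))^q\le u^q\sum_v\nu(O(v))\le u^q.$$

It remains to cover the restrictions to $T_Q$. Assign to each vertex $v$ an interval $(x_v,y_v]$, so that its children receive disjoint subintervals not containing $y_v$. Then $y_t\in(x_v,y_v]$ if and only if $t\succeq v$. The functions $M_\pm(x)=\sum_{y_t\le x}\mu_\pm(t)$ are nondecreasing with values in $[0,1]$, and
$$V^*\mu(v)=\alpha(v)\big(M_+(y_v)-M_+(x_v)-M_-(y_v)+M_-(x_v)\big).$$
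Apply (A) to the images of the normalized measure $\alpha^q1_{T_Q}$ under $v\mapsto x_v$ and $v\mapsto y_v$. Each of the four terms then has an $\eta/4$-net in $\ell_q(T_Q)$ of size at most $2^{C_qB/\eta}$. ∎

### 3.2. The upper bound for $V^*$

From here to the end of Section 4 put
$$u=(1+\delta)E_n,\qquad \eta=\delta E_n.$$
If $Q\in\mathcal Q(u)$ and $Q'\in\mathcal Q(\eta)$, then $Q\cup Q'\in\mathcal Q(\eta/2)$.

Let $Q\in\mathcal Q(\eta/2)$. By Lemmas 5(a) and 7(a), $T_Q$ is a union of at most $K=Cn/L$ branches. Using also Lemma 4(a),
$$\|\alpha1_{T_Q}\|_q\le C\Big(\sqrt n+\frac nL\,\rho(L/2)^q\Big)^{1/q}\le B:=\frac{C'nE_n}{L}.\tag{5}$$
Thus $B/\eta=O(n/L)$. Lemmas 8 and 5(b) give a cover by $2^{n+o(n)}$ balls of radius $(1+2\delta)E_n$, as required.

### 3.3. The upper bound for $V$

**Claim.** There is a family $\mathcal G$ of $2^{o(n)}$ functions on $T$ with the following property. For every $S=T_Q$ with $Q\in\mathcal Q(\eta/2)$, and every $\|f\|_p\le1$, some $G\in\mathcal G$ satisfies $|Vf-G|\le4\eta$ on $S$.

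*Proof.* Put $\Lambda=(L/B)^{q-1}$, $f_1=f1_{\{|f|\le\Lambda\alpha^{q-1}\}}$ and $f_2=f-f_1$. On the support of $f_2$ we have $\alpha\le(|f|/\Lambda)^{p-1}$. With Hölder's inequality and (5), this gives
$$\sum_S\alpha|f_1|\le B,\qquad\sum_S\alpha|f_2|\le\Lambda^{1-p}=B/L.$$

Let $\lambda(t)=\sum_{v\preceq t}\alpha(v)^q$, $h_1=\eta/\Lambda$ and $h_2=(\eta/n)^q$. For $j=1,2$, let $Z_j$ consist of $o$ and all $v$ with $\lfloor\lambda(v)/h_j\rfloor>\lfloor\lambda(v^-)/h_j\rfloor$. It is a tree in the induced order, and it does not depend on $f$ or $S$.

Let $\pi_jt$ be the last point of $Z_j$ on $[o,t]$. Since $\lambda(t)-\lambda(\pi_jt)<h_j$,
$$|Vf_j(t)-Vf_j(\pi_jt)|\le\omega_j,\qquad\text{where }\omega_1=\Lambda h_1=\eta,\quad\omega_2=h_2^{1/q}=\eta/n.\tag{6}$$

Split $S$ into at most $K$ disjoint paths. Then
$$|S\cap Z_j|\le B^q/h_j+K+1,\qquad\operatorname{Var}_{S\cap Z_j}Vf_j\le\sum_S\alpha|f_j|+K\omega_j.$$
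For the second inequality, note that the first point $v$ of $Z_j$ on each path contributes at most $\alpha(v)|f_j(v)|+\omega_j$, by (6). The later increments are sums over disjoint segments of that path.

So Lemma 6 applies on $Z_j$ with parameters
$$J_1=Cn/L,\quad N_1=J_1L^{q-1},\qquad\text{and}\qquad J_2=Cn/L^2,\quad N_2=Cn^{2q}.$$
In both cases $J\log(2N/J)=o(n)$, and $\log\log(2|\mathcal S|)=O(L)$ by Lemma 5(a). Let $\mathcal G_1,\mathcal G_2$ be the resulting families. By (6), the functions $G_1\circ\pi_1+G_2\circ\pi_2$ with $G_j\in\mathcal G_j$ have the required property. ∎

Given $\|f\|_p\le1$, apply Lemma 7(b) to $\nu=|f|^p$ with thresholds $u$ and $\eta$. This gives $Q_f\in\mathcal Q(u)$ and $Q'_f\in\mathcal Q(\eta)$. Put $S_f=T_{Q_f\cup Q'_f}$, and choose $G_f\in\mathcal G$ for $f$ and $S_f$.

Classify the functions $f$ by the pair $(Q_f,G_f)$. The set $Q'_f$ is not recorded, so there are at most $2^{n+o(n)}$ classes.

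Let $f,g$ be in the same class, and let $t\in T$. Let $w$ be the last vertex of $[o,t]$ in $S_f\cap S_g$. Then $|Vf(w)-Vg(w)|\le8\eta$.

If $w\ne t$, the next vertex $v$ of $[o,t]$ lies outside one of the two subtrees, say $v\notin S_g$. Then $v\notin T_{Q'_g}$, and also $v\notin T_{Q_g}=T_{Q_f}$. Hölder's inequality and (4) give
$$|Vg(t)-Vg(w)|\le\eta,\qquad|Vf(t)-Vf(w)|\le u.$$

So the image of each class has diameter at most $u+9\eta=(1+10\delta)E_n$. It lies in a ball of half that radius, centred at the average of its pointwise supremum and infimum. This proves (a).

### 3.4. The lower bound for $V$

Take $k$ from Lemma 4(c) and put $N=\lceil k2^{n/k}\rceil$. Then $\binom Nk\ge2^n$, $N\to\infty$ and $\log N\le n/k+L$.

Choose an antichain $v_1,\dots,v_N$ with $R(v_i)>(1-\delta)r_N$. There are vertices $t_i\succeq v_i$ and unit vectors $f_i$ supported on $[v_i,t_i]$ with $Vf_i(t_i)>(1-\delta)r_N$. Also $Vf_j(t_i)=0$ for $j\ne i$.

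The unit vectors $k^{-1/p}\sum_{i\in A}f_i$, $|A|=k$, therefore have images at mutual distance greater than $(1-\delta)k^{-1/p}r_N$. Letting $\delta\to0$,
$$e_n(V)\ge\tfrac12k^{-1/p}r_N\ge(\tfrac12-o(1))E_n.$$
This completes the proof of Theorem 2. ∎

## 4. Upper bounds for Volterra operators

Assume the hypotheses of Theorem 1. We have $\int_0^{2^{-l}}\kappa^q=\rho(l)^q$. Since $\rho(l)^q\ge l\,a(2l)^q$,
$$a(l)\le Cl^{-1/q}\rho(l)\qquad(l\ge1).\tag{7}$$
Since $\kappa$ is nonincreasing and $x^{1/q}\kappa(x)$ is nondecreasing,
$$0\le\kappa(x)-\kappa(x+y)\le\kappa(x)\,y/x\qquad(0<x\le x+y\le1).\tag{8}$$

### 4.1. A function on the dyadic tree

Use half-open dyadic intervals, with the point 1 added to the last interval of each level. For a dyadic interval $I$ we write:

* $l_I$ for its level and $t_I$ for its left endpoint;
* $I^*$ for the union of $I$ and its left neighbour;
* $\tilde I$ for the union of $I$ and both neighbours.

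Neighbours outside $[0,1]$ are omitted. Extend $f$ by zero, let $\mathcal Mf$ be its uncentred maximal function, and define
$$\Phi_f(I)=\int_{s<t_I-|I|}\kappa(t_I-s)f(s)\,ds,\qquad g_f(I)=\|\mathcal Mf\|_{L_p(I)}.$$

Let $t\in I$ and $l=l_I$. We split into dyadic annuli, as in Hedberg's inequality [11], and use (8):
$$\int_{s<t_I-|I|}|\kappa(t-s)-\kappa(t_I-s)|\,|f(s)|\,ds\le C2^{-l}\sum_{j<l}2^{j/q}a(j)\,\inf_I\mathcal Mf\le Ca(l)g_f(I).$$
The last step uses $a(j+1)\sim a(j)$.

The remaining part of $Wf(t)$ is at most $\rho(l-1)\|f\|_{L_p(I^*)}$ in absolute value. By (7), uniformly for $l_I\ge L/2$ and $t\in I$,
$$|Wf(t)-\Phi_f(I)|\le\rho(l_I)\big[(1+o(1))\|f\|_{L_p(I^*)}+o(1)\,g_f(I)\big].\tag{9}$$

If $J$ is a child of $I$, apply the annulus estimate with $t=t_J$. The remaining part of $\Phi_f(J)$ is at most $\kappa(|J|)\int_{I^*}|f|$ in absolute value. Hence
$$|\Phi_f(J)-\Phi_f(I)|\le Ca(l_I)g_f(I).\tag{10}$$

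### 4.2. Stopping trees

Number the dyadic intervals level by level, so that interval $i$ has level $\lfloor\log i\rfloor$. Use Lemma 5 with $r_i=\rho(\lfloor\log i\rfloor)$, and regard each $Q$ as a set of intervals. Define the subtree
$$\Upsilon_Q=\{I:l_I<L/2\}\cup\{I:\ \tilde I\cap\tilde J\ne\emptyset\text{ for some }J\in Q\text{ with }l_J\ge l_I\}.$$
Let $S_Q$ consist of $\Upsilon_Q$ and all children of its members. The leaves $\partial_Q=S_Q\setminus\Upsilon_Q$ partition $[0,1]$.

For every positive measure $\nu$ of mass at most 1 and every $w>0$, there is $Q\in\mathcal Q(w)$ such that
$$\rho(l_I)^p\,\nu(\tilde I)\le w^p\qquad\text{for all }I\notin\Upsilon_Q.\tag{11}$$
To see this, go through the finitely many violating intervals in order of increasing length. Put $J$ into $Q$ if $\tilde J$ is disjoint from the enlargements already selected. Disjointness gives $Q\in\mathcal Q(w)$, and every violating interval belongs to $\Upsilon_Q$.

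Now let $Q\in\mathcal Q(\eta/2)$. Each $J\in Q$ contributes at most five intervals to each level $l\le l_J$ of $\Upsilon_Q$. So $|S_Q|\le Cn$ by Lemma 5(a).

Let $N_l$ be the number of intervals of level $l$ in $\Upsilon_Q$. By (7) and Lemma 4(a), $a(l)\le CE_nn^{1/p}/l$ for $L/2\le l\le Cn$. For $\|f\|_p\le1$, inequality (10), Hölder's inequality and the maximal theorem give
$$\begin{aligned}\operatorname{Var}_{S_Q}\Phi_f&\le C\sum_la(l)N_l^{1/q}\\&\le Cn^{1/(2q)}+Cn^{1/q}\Big(\sum_{L/2\le l\le Cn}a(l)^p\Big)^{1/p}\le CnE_nL^{-1/q}.\end{aligned}\tag{12}$$

### 4.3. The operator $W$

For $\|f\|_p\le1$, let $\nu$ have density $(1-\delta)|f|^p+\delta C_p^{-p}(\mathcal Mf)^p$ on $[0,1]$, where $C_p$ is the norm of $\mathcal M$ on $L_p$. Its mass is at most 1. By (9),
$$|Wf(t)-\Phi_f(I)|\le(1+2\delta)\rho(l_I)\nu(\tilde I)^{1/p}\qquad(t\in I,\ l_I\ge L/2).\tag{13}$$
Choose $Q_f$ and $Q'_f$ by (11) with $w=u$ and $w=\eta$ respectively, and put $S_f=S_{Q_f\cup Q'_f}$.

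By (12), Lemma 6 applies with $N=Cn$ and $J=CnL^{-1/q}$. It gives one family of $2^{o(n)}$ functions that contains, for every $f$, a function $G_f$ with $|\Phi_f-G_f|\le\eta$ on $S_f$. Classify $f$ by $(Q_f,G_f)$. There are at most $2^{n+o(n)}$ classes.

Let $f_1,f_2$ be in the same class and let $t\in[0,1]$. Let $I$ be the smallest interval of $S_{f_1}\cap S_{f_2}$ containing $t$. It is a leaf of one of the two trees, say $S_{f_2}$. So $I$ lies outside $\Upsilon_{Q'_{f_2}}$ and outside $\Upsilon_{Q_{f_2}}=\Upsilon_{Q_{f_1}}$. By (11) and (13),
$$|Wf_1(t)-Wf_2(t)|\le(1+2\delta)(u+\eta)+2\eta\le(1+8\delta)E_n.$$

The image of the unit ball is equicontinuous, because $t\mapsto K_t$ is continuous in $L_q$. So the average of the pointwise supremum and infimum over a class is continuous and serves as a centre. Hence $e_n(W)\le(\frac12+o(1))E_n$.

### 4.4. The operator $W^*$

Let $\|\mu\|\le1$ and $\nu=|\mu|$. Choose $Q\in\mathcal Q(u)$ by (11).

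Fix $s$, and let $I_0$ be a longest leaf with $s\in I_0^*$. Every leaf $I$ with $s\in I^*$ is contained in $\tilde I_0$ and satisfies $\rho(l_I)\le\rho(l_{I_0})$. Therefore
$$\sum_{I\in\partial_Q:\ s\in I^*}\nu(I)\rho(l_I)^p\le\nu(\tilde I_0)\rho(l_{I_0})^p\le u^p.$$
By Hölder's inequality, for every $\varphi\in L_p$,
$$\sum_{I\in\partial_Q}\nu(I)\rho(l_I)\|\varphi\|_{L_p(I^*)}\le\Big(\sum_{I\in\partial_Q}\nu(I)\rho(l_I)^p\int_{I^*}|\varphi|^p\Big)^{1/p}\le u\|\varphi\|_p.$$
Apply this to $f$ and to $\mathcal Mf$. With (9) we obtain
$$\Big|\langle W^*\mu,f\rangle-\sum_{I\in\partial_Q}\mu(I)\Phi_f(I)\Big|\le(1+o(1))\,u\,\|f\|_p.\tag{14}$$

It remains to round the masses. Put $\zeta=L^{1/(2q)}/n$. List the leaves $I_1,I_2,\dots$ from left to right, and let $M_j=\sum_{i\le j}\mu(I_i)$. By (2), for some $\theta$ the masses
$$\mu'(I_j)=\zeta\big(\lfloor M_j/\zeta+\theta\rfloor-\lfloor M_{j-1}/\zeta+\theta\rfloor\big)$$
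satisfy $\sum_j|\mu'(I_j)|\le1$. By (3), for each $Q$ there are only $2^{o(n)}$ such vectors $\mu'$.

Extend $\mu'$ additively to $S_Q$. By telescoping, $|\mu(I)-\mu'(I)|\le2\zeta$ for all $I\in S_Q$. Since $\Phi_f$ vanishes at the root,
$$\sum_{I\in\partial_Q}(\mu-\mu')(I)\,\Phi_f(I)=\sum_{I\in S_Q,\ l_I\ge1}(\mu-\mu')(I)\,\big(\Phi_f(I)-\Phi_f(I^-)\big).$$
By (12), this is $O(E_nL^{-1/(2q)})\|f\|_p$.

The functionals $f\mapsto\sum_{I\in\partial_Q}\mu'(I)\Phi_f(I)$ are elements of $L_q$, and there are at most $2^{n+o(n)}$ of them. By (14) they form a net of radius $(1+2\delta)E_n$. Hence $e_n(W^*)\le(1+o(1))E_n$.

## 5. End of the proof of Theorem 1

On the binary tree, $r_i$ is the value of $R$ at level $\lceil\log i\rceil$. So $r_i\sim\rho(\log i)$, and Theorem 2 applies. It remains to prove the lower bounds for $W$, $V^*$ and $W^*$.

Take $k$ from Lemma 4(c) and put $m=n/k\ge cL$. The truncated kernel $\kappa_h=\kappa1_{[h,1]}$ has total variation $2\kappa(h)$ on $\mathbb R$.

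### 5.1. The operator $W$

Fix $k$ dyadic intervals $A_1,\dots,A_k$ of level $\lceil\log k\rceil$. Put $l=\lceil\log k\rceil+\lceil m\rceil$ and $h=2^{-l}$. Then $l\le m+L$.

Choose $\psi\ge0$ supported on $(0,h)$ with $\|\psi\|_p=1$ and $\int\kappa\psi=\rho(l)$. In each $A_i$ choose a dyadic subinterval $[t_i-h,t_i)$, and put
$$f_{\mathbf t}(s)=k^{-1/p}\sum_i\psi(t_i-s).$$
This gives at least $2^n$ unit vectors. If $t_i\ne t_i'$, then
$$Wf_{\mathbf t}(t_i)-Wf_{\mathbf t'}(t_i)=k^{-1/p}\rho(l)+\int\kappa_h(t_i-s)(f_{\mathbf t}-f_{\mathbf t'})(s)\,ds.$$

On each $A_j$ the two functions are nonnegative and have the same integral, which is at most $k^{-1/p}h^{1/q}$. So the last term has absolute value at most $2\kappa(h)k^{-1/p}h^{1/q}\le Ck^{-1/p}a(l)$.

By (7), the images are separated by $(1-o(1))k^{-1/p}\rho(l)\ge(1-o(1))E_n$. Hence $e_n(W)\ge(\frac12-o(1))E_n$.

### 5.2. The operators $V^*$ and $W^*$

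Put $l_0=\lceil\log k\rceil+2\le L$. We choose $k$ vertices $A_i$ of level $l_0$ in the binary or dyadic tree, an independent uniformly random infinite branch $t_i$ through each $A_i$, a random vector $Y$, and sets $\Omega_I$. They will have the following properties.

1. $Y/k$ lies in a fixed translate of the closure of the image of the unit ball under $U^*$, and $\|Y\|_q^q\le Ck$.
2. The sets $\Omega_I$ at any one level overlap at most twice. Those belonging to descendants of different $A_i$ are disjoint.
3. If $I$ lies on the branch $t_i$ at level $l_0+j$, then $\|Y1_{\Omega_I}\|_q\ge\rho(l_0+j)-C2^{-j/q}$.

For the tree, take any distinct $A_i$, and put $Y=\sum_i\alpha1_{t_i\cap O(A_i)}$ and $\Omega_I=O(I)$. The three properties are immediate.

For the Volterra operator, put $h=2^{-l_0}$, $c_i=(4i-3)h$ and $A_i=[c_i+h,c_i+2h)$. Identify $t_i$ with a uniform point of $A_i$, and put
$$Y=\sum_i(K_{t_i}-K_{c_i}),\qquad\Omega_I=I^*.$$
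Property 2 is clear.

For property 1, split $\kappa=\kappa1_{(0,h)}+\kappa_h$. The first part contributes two sums of disjointly supported functions, each sum of norm at most $k^{1/q}\rho(0)$. The intervals $[c_i,t_i]$ are disjoint, so the second part contributes at most $2\kappa(h)\le Ck^{1/q}$ pointwise.

For property 3, on $A_i^*$ we have $Y-K_{t_i}=\sum_{i'>i}(K_{t_{i'}}-K_{c_{i'}})$. By monotonicity of $\kappa$, this is at most $\kappa(h)\le Ch^{-1/q}$ in absolute value. Property 3 follows because $I^*\supset[t_i-|I|,t_i]$ and $|I^*|=2^{1-j}h$.

From here the argument is the same in both cases. Suppose $e_n(U^*)<\varepsilon\le E_n$. By property 1, some vector $z$ satisfies
$$\mathbb P(\|Y-z\|_q\le k\varepsilon)\ge2^{1-n}.\tag{15}$$
Since $E_n\le Ck^{-1/p}$, we also have $\|z\|_q^q\le Ck$.

Call $I$ *marked* if $\|z1_{\Omega_I}\|_q>\delta\rho(l_I)$. Let $M_{i,j}$ be the number of marked descendants of $A_i$ at level $l_0+j$. Put $j_0=\lceil\delta m\rceil$. For $j\ge j_0$ we have $l_0\le Cj$, and so $\rho(l_0+j)\ge j^{-C}$. Properties 2 and 3 then give, for $j\ge j_0$,
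$$\sum_iM_{i,j}\le Ckj^C,\qquad\|Y1_{\Omega_I}\|_q\ge(1-\delta)\rho(l_0+j),\tag{16}$$
where $I$ is as in property 3.

Let $j_i$ be the least $j\ge j_0$ for which the vertex of $t_i$ at level $l_0+j$ is unmarked. The $j_i$ are independent, and $\mathbb P(j_i>j)\le M_{i,j}2^{-j}$ for $j\ge j_0$. So they are finite almost surely, and
$$\mathbb E\,2^{(1-\delta)\sum_i(j_i-j_0)}\le\prod_i\Big(1+2\sum_{j\ge j_0}M_{i,j}2^{-\delta j}\Big)\le\exp\Big(Ck\sum_{j\ge j_0}j^C2^{-\delta j}\Big)\le2^k.$$

By Markov's inequality, $(1-\delta)\sum_i(j_i-j_0)\le n+k$ outside an event of probability at most $2^{-n}$. By (15), some outcome therefore satisfies both $\|Y-z\|_q\le k\varepsilon$ and
$$\frac1k\sum_ij_i\le j_0+\frac{m+1}{1-\delta}\le(1+4\delta)m.$$

For this outcome, restrict $Y-z$ to the $k$ disjoint sets $\Omega_I$ belonging to the unmarked vertices just found. The function $\rho^q$ is convex, because $a$ is nonincreasing. By (16) and Jensen's inequality,
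$$(k\varepsilon)^q\ge(1-2\delta)^q\sum_i\rho(l_0+j_i)^q\ge k(1-2\delta)^q\rho\big((1+4\delta)(m+L)\big)^q.$$
Thus $\varepsilon\ge(1-2\delta)(1+4\delta)^{-\gamma}(1-o(1))E_n$. Letting $\delta\to0$ gives $e_n(U^*)\ge(1-o(1))E_n$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

In this section constants depend only on $q$ and $D$. The definition of $E_n$ gives
$$E_n\le2DE_{n'}\qquad(n\le n'\le2n).\tag{17}$$

**Reduction to one weight.** This step is from [2]. Round $\sigma$ up to an integer power of two, obtaining $\hat\sigma$ with $\sigma\le\hat\sigma<2\sigma$. Put $\hat\alpha=\alpha\hat\sigma$, and cut every edge along which $\hat\sigma$ changes. Let $U_{-1}$ be the operator $V^*$ of the resulting forest with weight $\hat\alpha$. We regard a forest as a tree by adding a root of weight zero.

Write $\mathbf 1_t$ for the unit vector at $t$. Let $s_1,s_2,\dots$ be the last vertices of $[o,t]$ in the successive components. Then
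$$V_{\alpha,\sigma}\mathbf 1_t=\sum_i\frac{\sigma(t)}{\hat\sigma(s_i)}\,U_{-1}\mathbf 1_{s_i},$$
and the coefficients sum to at most 2. So $e_n(V_{\alpha,\sigma})\le2e_n(U_{-1})$. Also $\|U_{-1}\|\le2\rho(0)$.

**Deleting nets.** By (B), after taking unions, there are sets $X_0\subset X_1\subset\cdots$ with $|X_j|<2^{j+1}$ such that every $t$ has some $s\preceq t$ in $X_j$ with $d(s,t)<2\rho(j)$. Hence any segment of the forest that avoids $X_j$ has $\hat\alpha$-norm at most $4\rho(j)$.

Delete the vertices of $X_j$ from the forest. Let $U_j$ be the operator $V^*$ of what remains, with $U_j\mathbf 1_t=0$ for $t\in X_j$, and let $r_i$ be the associated numbers. Put $k=2^j$ and $m_i=\max(1,\log(i/k))$.

Among $i\ge2$ disjoint segments, at least one avoids $X_{\lfloor\log i\rfloor-1}$. Therefore
$$r_i\le4\rho\big(\max(j,\lfloor\log i\rfloor-1)\big)\le4D^2\rho(j+m_i).$$
Put $u=8D^2E_k$. If $m_i>k$, then $r_i<u$. Otherwise $r_i\le u(k/m_i)^{1/p}$. So every $Q\in\mathcal Q(u)$ satisfies $\sum_{i\in Q}m_i\le k$. It follows that
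$$|\mathcal Q(u)|\le4^k\prod_i(1+4^{-m_i})\le2^{Ck},\qquad\|\hat\alpha1_{T_Q}\|_q\le(k+1)^{1/q}r_1\le Cku.$$
By Lemma 8 with $\eta=u$, the image of the unit ball under $U_j$ is covered by $2^{C2^j}$ balls of radius $CE_{2^j}$.

**Summation.** Put $\Delta_j=U_{j-1}-U_j$, so that $U_{-1}=U_J+\sum_{j=0}^J\Delta_j$.

Each $\Delta_j\mathbf 1_t$ is either zero or equal to $U_{j-1}\mathbf 1_s$, where $s$ is the last point of $X_j$ on $[o,t]$. So $\Delta_j$ has rank at most $2^{j+1}$, and its image of the unit ball is contained in that of $U_{j-1}$. This image is therefore covered by $2^{C2^j}$ balls of radius $CE_{2^j}$. Here we use (17) for $j\ge1$ and the norm bound for $j=0$.

The volume bound in dimension $2^{j+1}$ refines this to a cover by $2^{C2^j(J-j+1)}$ balls of radius
$$C(4D)^{j-J}E_{2^j}\le C2^{j-J}E_{2^J}.$$
Adding these covers and the cover for $U_J$, we cover the image of the unit ball under $U_{-1}$ by $2^{C2^J}$ balls of radius $CE_{2^J}$. Together with (17), and the norm bound for small $n$, this gives $e_n(U_{-1})\le CE_n$. ∎

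## References

1. M. A. Lifshits, *Bounds for entropy numbers for some critical operators*, Trans. Amer. Math. Soc. 364 (2012), 1797–1813; arXiv:1002.1377.
2. M. Lifshits, W. Linde, *Compactness properties of weighted summation operators on trees*, Studia Math. 202 (2011); arXiv:1006.3867.
3. M. Lifshits, W. Linde, *Compactness properties of weighted summation operators on trees – the critical case*, Studia Math. 206 (2011); arXiv:1009.2339.
4. W. Linde, *Nondeterminism of linear operators and lower entropy estimates*, J. Fourier Anal. Appl. 14 (2008), 568–587.
5. B. Carl, A. Hinrichs, P. Rudolph, *Entropy numbers of convex hulls in Banach spaces and applications*, J. Complexity 30 (2014); arXiv:1211.1559.
6. A. A. Vasil'eva, *Entropy numbers of embedding operators of function spaces on sets with tree-like structure*, Izv. Math. 81 (2017), 1095–1142.
7. A. A. Vasil'eva, *Estimates for the entropy numbers of embedding operators of function spaces on sets with tree-like structure: some limiting cases*, J. Complexity 36 (2016); arXiv:1506.03260.
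8. T. Allard, H. Bölcskei, *Metric entropy of ellipsoids in Banach spaces: techniques and precise asymptotics*, arXiv:2504.18321.
9. M. Sh. Birman, M. Z. Solomyak, *Piecewise polynomial approximations of functions of the classes $W_p^\alpha$*, Mat. Sb. 73 (1967), 331–355.
10. B. Chazelle, J. Kilian, R. Rubinfeld, A. Tal, *The Bloomier filter: an efficient data structure for static support lookup tables*, Proc. SODA 2004.
11. L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.
12. A. W. van der Vaart, J. A. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.

Statement numbers in [1, 2] refer to the arXiv versions.
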